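\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{claim}{Claim}[section]
\newtheorem{fact}[claim]{Fact}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the Egawa--Furuya theorem\\ on $\{P_2,P_5\}$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Egawa and Furuya proved that a graph $G$ has a $\{P_2,P_5\}$-factor whenever $c_1(G-X)+\frac23c_3(G-X)\le\frac43|X|+\frac13$ for every $X\subseteq V(G)$, where $c_i$ counts the components of order $i$. We give a short proof of this theorem. The hypothesis yields an edge-weighted forest, and the paths are obtained from this forest by one deletion rule. The only result used without proof is Hall's theorem.
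\end{abstract}

\section{Introduction}\label{sec1}

Throughout, graphs are finite and have no loops or multiple edges. For a graph $G$, we write $d_G(v)$ for the degree of a vertex $v$, and $N_G(Y)$ for the set of vertices outside $Y$ which have a neighbor in $Y$. We write $\C(G)$ for the set of components of $G$ and $\C_i(G)$ for the set of those of order $i$, and we put $c_i(G)=|\C_i(G)|$. The path with $n$ vertices is $P_n$. A graph $G$ is \emph{hypomatchable} if $G-v$ has a perfect matching for each vertex $v$; such a graph has odd order. Other terminology follows \cite{D}.

A \emph{$\{P_2,P_k\}$-factor} of $G$ is a spanning subgraph in which every component is a copy of $P_2$ or $P_k$. The case $k=3$ is settled by the following theorem.

\begin{Thm}[Akiyama, Avis and Era \cite{AAE}]\label{ThmA}
A $\{P_2,P_3\}$-factor of $G$ exists exactly when $c_1(G-X)\le 2|X|$ for every $X\subseteq V(G)$.
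\end{Thm}

No such characterization is expected for $k=5$, where the decision problem is NP-complete by a result of Loebl and Poljak \cite{LP}. Egawa and Furuya found the following sufficient condition and showed that it is sharp. Longer odd paths were later treated in \cite{EF2,EFO}.

\begin{thm}[Egawa and Furuya \cite{EF}]\label{thm1}
Suppose that a graph $G$ satisfies
\[
c_1(G-X)+\tfrac23c_3(G-X)\le\tfrac43|X|+\tfrac13\quad\text{for every }X\subseteq V(G).
\]
Then $G$ has a $\{P_2,P_5\}$-factor.
\end{thm}

Our aim is a simpler proof of Theorem~\ref{thm1}. The proof in \cite{EF}, which is the only earlier one we know, reduces the theorem to a bipartite problem by induction. Most of the work lies in that problem. There the components of a path-factor are sorted into several types, systems of directed paths are built in a digraph on these components, and a lexicographically minimal system is rerouted through a case analysis.

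We replace this argument by a direct construction (Lemma~\ref{lem1}). Multiplied by $3$, the hypothesis is Hall's condition for a transportation problem: components of order $1$ and $3$ send $3$ and $2$ units respectively, each vertex of a separating set accepts at most $4$ units, and one extra vertex accepts at most $1$ unit. Take a solution supported on a forest, root the forest, and delete each edge which carries just one unit from a sender to its parent. What remains is essentially the required family of paths.

The surrounding steps use known ideas. The auxiliary bipartite graph and the routing of its paths through triangles come from \cite{EF}. The Gallai--Edmonds theorem, together with Hall-type conditions on both sides of that graph, was applied to other path-factors in \cite{EF2,EFO}; see also Cornu\'ejols and Hartvigsen \cite{CH}. Rounding an assignment along its support is familiar from Lenstra, Shmoys and Tardos \cite{LST}. Fractional factors were used to obtain component factors by Kano, Lu and Yu \cite{KLY} and by Wolf \cite{W}. The exchange in the proof of Theorem~\ref{thm2} is modeled on the Mendelsohn--Dulmage theorem \cite{MD}. Our contribution is the deletion rule and the observation that it gives exactly the bound in Theorem~\ref{thm1}.

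Section~\ref{sec2} solves the bipartite problem, Section~\ref{sec3} recalls two standard facts on hypomatchable graphs, and Section~\ref{sec4} deduces Theorem~\ref{thm1}. Section~\ref{sec5} illustrates the construction. We need the following fact, which is seen by repeatedly splitting off the last two vertices of a path.

\begin{fact}\label{fact1}
Every path of order at least $4$ has a $\{P_2,P_5\}$-factor.
\end{fact}

\section{Paths in bipartite graphs}\label{sec2}

In this section, $H$ is a bipartite graph with bipartition $(S,T)$, and $T_1$ and $T_2$ are disjoint subsets of $T$ such that
\begin{equation}\label{eq-hall}
3|Y\cap T_1|+2|Y\cap T_2|\le 4|N_H(Y)|+1\quad\text{for every }Y\subseteq T_1\cup T_2.
\end{equation}
We call a subgraph $F$ of $H$ \emph{good} if
\begin{enumerate}[{\bf (G1)}]
\item $T_1\cup T_2\subseteq V(F)$, and every component of $F$ is a path of order at least $2$;
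\item every component of order at least $3$ has all its vertices in $S\cup T_1\cup T_2$; and
\item every component of order $3$ has an endvertex in $T_2$.
\end{enumerate}

\begin{thm}\label{thm2}
If $H$ has a matching covering $S$, then $H$ has a good subgraph $F$ with $S\subseteq V(F)$.
\end{thm}

The main step is the following lemma, in which $S$ need not be covered.

\begin{lem}\label{lem1}
The graph $H$ has a good subgraph.
\end{lem}

\begin{proof}
After deleting the other vertices of $T$, we may assume that $T=T_1\cup T_2$, so that (G2) is automatic. Put $w(t)=3$ for $t\in T_1$ and $w(t)=2$ for $t\in T_2$. Let $H^+$ be obtained from $H$ by adding a vertex $r$ adjacent to all of $T$. We first assign a nonnegative integer $f(e)$ to each edge $e$ of $H^+$ so that
\begin{equation}\label{eq-f}
f(t)=w(t)\ \ (t\in T),\qquad f(s)\le4\ \ (s\in S),\qquad f(r)\le1,
\end{equation}
where $f(v)$ denotes the sum of the values of the edges at $v$.

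To do so, take $w(t)$ copies of each $t\in T$, four copies of each $s\in S$ and one copy of $r$, and join two copies when their originals are adjacent in $H^+$. A nonempty set of copies whose originals form a set $Y\subseteq T$ has at most $\sum_{t\in Y}w(t)$ elements and exactly $4|N_H(Y)|+1$ neighbors. By \eqref{eq-hall} and Hall's theorem, some matching covers all copies of vertices of $T$. Let $f(uv)$ count the edges of this matching between copies of $u$ and copies of $v$. Then \eqref{eq-f} holds.

Among all assignments satisfying \eqref{eq-f}, choose $f$ with the fewest edges of positive value, and let $R$ be the graph formed by these edges. Then $R$ is a forest. Indeed, a cycle of $R$ would be even, and alternately adding and subtracting its smallest value around it would preserve \eqref{eq-f} and make one more edge zero.

Root each component of $R$ at a vertex outside $T$, using $r$ as a root if $r\in V(R)$. Every vertex of $T$ then has a parent. Now apply the following rule:
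\begin{center}
\emph{delete every edge of value $1$ which joins a vertex of $T$ to its parent.}
\end{center}
Let $F$ be the forest formed by the remaining edges. An edge of $R$ at $r$ has value $1$ and is deleted, so $F$ is a subgraph of $H$.

A vertex $t\in T$ loses at most one of its $w(t)\ge2$ units, so $t\in V(F)$. If $t$ has three or more edges in $R$, then it has exactly three, all of value $1$, and one of them is deleted. Hence $d_F(t)\le2$. At a vertex $s\in S$, every edge of $F$ leading to a child has value at least $2$. Three edges of $F$ at $s$ would thus give $f(s)\ge2+2+1$, contrary to \eqref{eq-f}. Hence $F$ has maximum degree at most $2$, and (G1) holds.

Suppose that $tst'$ is a component of $F$ with $t,t'\in T_1$. Since $s$ has at most one parent, we may assume that $t$ is a child of $s$. Then $t$ has lost no edge, so $f(st)=3$. The vertex $t'$ has lost at most one unit, so $f(st')\ge2$. Again $f(s)\ge5$, a contradiction.

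Thus each component of order $3$ has an endvertex in $T_2$ or has both endvertices in $S$. Removing one endvertex from each component of the latter kind, we obtain a good subgraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $M$ be a matching covering $S$. By Lemma~\ref{lem1} there is a good subgraph $F$; choose it so that as many of its components as possible are single edges of $M$. Suppose that $s\in S-V(F)$, and let $st\in M$. Then $t\in V(F)$, since otherwise we could add the edge $st$ to $F$.

Let $A$ be the component of $F$ containing $t$. It is not a single edge of $M$, because $s\notin V(A)$. Match each vertex of $(V(A)\cap T)-\{t\}$ with its neighbor on the path $A$ in the direction of $t$, and match $t$ with $s$. These edges are pairwise disjoint and cover $V(A)\cap T$. Replacing $A$ by them gives a good subgraph in which more components are single edges of $M$, a contradiction.
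\end{proof}

\section{Hypomatchable graphs}\label{sec3}

For a graph $G$ and $S\subseteq V(G)$, let $H(G,S)$ be the bipartite graph with bipartition $(S,\C(G-S))$ in which $s$ is adjacent to $C$ when $s$ has a neighbor in $C$. If $sC$ is such an edge and $C$ is hypomatchable, then $\{s\}\cup V(C)$ induces a subgraph with a perfect matching: match $s$ with a neighbor $v\in V(C)$, and add a perfect matching of $C-v$.

We use the following weak form of the Gallai--Edmonds theorem. The textbook proof is included so that the argument rests on Hall's theorem alone.

\begin{Thm}[see {\cite[Theorem 2.2.3]{D}}]\label{ThmB}
Every graph $G$ has a set $S\subseteq V(G)$ such that all components of $G-S$ are hypomatchable and $H(G,S)$ has a matching covering $S$.
\end{Thm}

\begin{proof}
We use induction on $|V(G)|$. Let $\delta_G(X)$ be the number of odd components of $G-X$ minus $|X|$, and let $S$ be a largest set maximizing $\delta_G$. If some $X\subseteq S$ had fewer than $|X|$ neighbors in $H(G,S)$, then $\delta_G(S-X)>\delta_G(S)$. So Hall's theorem gives the matching.

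Suppose that $C-v$ has no perfect matching, where $C\in\C(G-S)$ and $v\in V(C)$. Let $S'$ be the set given by induction for $C-v$. Then $\delta_{C-v}(S')\ge1$, since otherwise $S'$ would be matched to all components of $C-v-S'$, giving a perfect matching of $C-v$. If $C$ has odd order, parity gives $\delta_{C-v}(S')\ge2$. In either case $\delta_G(S\cup S'\cup\{v\})\ge\delta_G(S)$, contrary to the choice of $S$.
\end{proof}

\begin{lem}\label{lem2}
Let $C$ be a connected hypomatchable graph.
\begin{enumerate}[{\upshape(i)}]
\item If $|V(C)|=3$, then $C$ is a triangle.
\item If $|V(C)|\ge5$, then $C$ has a $\{P_2,P_5\}$-factor.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate. For (ii), take an edge $va$ and a perfect matching $M$ of $C-v$. Let $aa'\in M$ and $Z=\{v,a,a'\}$. Some path with vertex set $Z$ has an endvertex with a neighbor $b\notin Z$. Indeed, if $vaa'$ is not such a path, then $v$ and $a'$ have all their neighbors in $Z$. In that case $a$ has a neighbor outside $Z$ by connectivity, and a perfect matching of $C-a$ must contain $va'$, so $va'a$ is such a path.

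Extend the path to $b$ and then along the edge $bb'\in M$. The resulting $P_5$ and the edges of $M-\{aa',bb'\}$ form the required factor.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

Take $S$ as in Theorem~\ref{ThmB}, and put
\[
H=H(G,S),\quad T=\C(G-S),\quad T_1=\C_1(G-S),\quad T_2=\C_3(G-S).
\]
Let $Y\subseteq T_1\cup T_2$ and $X=N_H(Y)$. Each member of $Y$ is a component of $G-X$, and therefore
\[
3|Y\cap T_1|+2|Y\cap T_2|\le3c_1(G-X)+2c_3(G-X)\le4|X|+1.
\]
Thus \eqref{eq-hall} holds, and by Theorem~\ref{thm2}, $H$ has a good subgraph $F$ with $S\subseteq V(F)$. For $A\in\C(F)$, let $G_A$ be the subgraph of $G$ induced by $V(A)\cap S$ together with the vertices of all members of $V(A)\cap T$.

\begin{claim}\label{cl1}
Each $G_A$ has a $\{P_2,P_5\}$-factor.
\end{claim}

\begin{proof}
If $A$ is a single edge, then $G_A$ has a perfect matching, as noted at the start of Section~\ref{sec3}. So let $|V(A)|\ge3$. By (G2) and Lemma~\ref{lem2}(i), each member of $V(A)\cap T$ is a single vertex or a triangle.

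For each edge $sC$ of $A$, fix an edge of $G$ from $s$ to $C$. We link the fixed edges into a path $Q$ of $G_A$ as follows. If two fixed edges meet a triangle in the same vertex, then $Q$ uses only this vertex of the triangle, and the opposite edge is set aside as a copy of $P_2$. In every other triangle, in particular one which is an endvertex of $A$, the path $Q$ runs through all three vertices.

The path $Q$ and the edges set aside partition $V(G_A)$. We have $|V(Q)|\ge|V(A)|$, and if $|V(A)|=3$, then $|V(Q)|\ge5$ by (G3). Hence $|V(Q)|\ge4$, and Fact~\ref{fact1} proves the claim.
\end{proof}

By (G1), each member of $T-V(F)$ is a connected hypomatchable graph of order at least $5$, so it has a $\{P_2,P_5\}$-factor by Lemma~\ref{lem2}(ii). Since $S\subseteq V(F)$, these members and the graphs $G_A$ partition $V(G)$. The union of their factors is a $\{P_2,P_5\}$-factor of $G$. \qed

\section{Examples}\label{sec5}

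The two examples below, in both of which $T=T_1$, are not needed for the proof.

First let $H$ be the tree with edges $t_0s_i$ and $s_it_i$ for $i=1,2,3$. The values $f(t_0s_i)=1$ and $f(s_it_i)=3$ satisfy \eqref{eq-f}. With $s_1$ as the root, the rule deletes only $t_0s_1$, and it leaves the paths $s_1t_1$ and $t_2s_2t_0s_3t_3$.

Next consider the graphs by which Egawa and Furuya \cite{EF} showed that the additive term $\frac13$ cannot be raised to $\frac23$. Such a graph consists of a path $axy$ and $n\ge1$ copies of $P_7$, with $a$ joined to the middle vertex of each copy, and it has no $\{P_2,P_5\}$-factor. Let $T$ be the color class containing $a$. Assign the values $3,1,2,2,1,3$ along each $P_7$, put $f(xy)=3$, $f(ax)=1$ and $f(ar)=2$, and give all other edges the value $0$. Every requirement in \eqref{eq-f} is met except that $f(r)=2$, and the rule now fails to delete the artificial edge $ar$. Thus the additive term in Theorem~\ref{thm1} is precisely the one unit which the rule allows a vertex of $T$ to lose.

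\end{document}
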